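\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Heteroclinic invariants and the reconstruction of chaotic systems
from short periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Numerical work has shown that the correlation between wave functions
placed on two short periodic orbits oscillates with the heteroclinic
and homoclinic areas of those orbits. We prove that, on any closed
oriented surface of negative curvature, such correlations determine
the entire system. At the Ehrenfest time they are asymptotic to a
convergent sum over all heteroclinic orbits, which can be inverted to
recover the classical flow and the metric. No genericity or marking of
orbits is needed, and one periodic orbit is enough. We use
superpositions of two resonances, and show that single resonances can
give identical correlations on non-isometric surfaces.
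\end{abstract}
\maketitle

How much of a classical system can be read from its quantum
counterpart is one of the oldest questions in semiclassical physics.
For chaotic motion, the traditional answer is that Gutzwiller's
formula \cite{Gutz}, read backwards, converts eigenvalues into the
actions and stabilities of periodic orbits (POs). This list does not
identify the system, since Sunada constructed different negatively
curved surfaces with equal spectra \cite{Sunada}. What it lacks is a
marking, which assigns each length to a homotopy class. Otal and Croke
proved that the marked lengths do fix such a surface \cite{Otal}, but
eigenvalues come without a marking.

Eigenfunctions supply more information. Their values on an open set,
or their Cauchy data on a hypersurface, determine the metric
\cite{KKL}. Data attached to a single PO have instead given local
conclusions, such as its normal form \cite{Guillemin} or the Taylor
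series of the Hamiltonian along it \cite{HP}.

Wisniacki, Vergini, Benito, and Borondo \cite{WVBB} observed that wave
functions on short POs also sense structures far from those orbits.
Fourier analyzing in the wavenumber the correlation between two scar
functions of the stadium billiard, they found peaks at heteroclinic
and homoclinic areas. Such areas had been quantized by Ozorio de
Almeida \cite{Ozo}, and their effects were pursued in
Ref.~\cite{WVBB2}. Formal sums over connecting orbits are due to
Tomsovic and Heller \cite{TH} and, for resonances and scar functions,
to Vergini and Schneider \cite{VS}. Rigorous results at logarithmic
times include Refs.~\cite{Faure,Taboada}. These works predict quantum
quantities from classical ones, or identify a few invariants. To our
knowledge, it has not been established how much of the system the
correlations contain.

In this Letter, we prove that for negatively curved surfaces they
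contain all of it. We first establish the heteroclinic sum, with an
error smaller than the signal. Its form is the one expected from
Refs.~\cite{TH,VS}. Our main result is its inversion, which recovers
the intersections of the invariant manifolds, then the flow with its
marking, and finally the metric. Connecting orbits have served in other
rigidity problems \cite{CL}, where the flow, or a correspondence
between two flows, is given in advance. Here neither is given.

Our system is a free particle, $H=-\Delta$, on a closed, connected,
oriented surface $M$ with a smooth metric of curvature
$-b^2\le K\le-a^2<0$. We measure time as path length, so that
$U(t)=e^{-it\sqrt H}$. Following Ref.~\cite{WVBB}, we study
\begin{equation}
 F(t)=\langle\phi_B|U(t)|\phi_A\rangle,\qquad C(t)=|F(t)|^2 .
\end{equation}
The POs $A$ and $B$ are oriented primitive closed geodesics, which may
coincide or have self-intersections. Below, $\lesssim$ hides constants
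independent of the wavenumber $k$, and $\nu$ is a large constant that
may change from line to line.

The wave functions are the usual Gaussian resonances, or tube
functions \cite{Vergini}. Let $x$ be the arclength along a PO of length
$L$ and Lyapunov exponent $\lambda$, and $y$ the signed normal
distance. The Jacobi equation has solutions $e^{\lambda x}p_u(x)$ and
$e^{-\lambda x}p_s(x)$, with $p_{u,s}$ positive and periodic. We call
their logarithmic derivatives $\eta_u$ and $\eta_s$, and fix any
normalization with $p_up_s(\eta_u-\eta_s)=1$. Put $q=p_u-ip_s$ and
$\Gamma=(\eta_up_u-i\eta_sp_s)/q$, so that
${\rm Im}\,\Gamma=|q|^{-2}$. For $k_nL=2\pi n$ and $m=0,1$, define
\begin{gather}
 \phi_{n,m}=k_n^{1/4}L^{-1/2}e^{ik_nx}f_m(x,\sqrt{k_n}\,y),
 \label{res}\\
 f_0=\pi^{-1/4}q^{-1/2}e^{i\Gamma Y^2/2},\qquad
 f_1=\sqrt2\,(Y/q)f_0,\nonumber
\end{gather}
where $Y$ is the second argument of $f_m$. These functions are cut off
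smoothly at $|y|=k_n^{-2/5}$, and summed over sheets where the tube
overlaps itself.

Let us next introduce the classical invariants. We denote by $\Phi^t$
the geodesic flow on the unit tangent bundle $SM$, and use its standard
hyperbolic properties \cite{KH}. The return map of a strong unstable
leaf of $A$ is a smooth expanding map of a line. Linearizing it, and
doing the same for a stable leaf of $B$, we parametrize the cylinders
$W^u(A)$ and $W^s(B)$ so that
\begin{align*}
 \Phi^t\iota_A(x,u)&=\iota_A(x+t,e^{\lambda_At}u),\\
 \Phi^t\iota_B(x',s)&=\iota_B(x'+t,e^{-\lambda_Bt}s).
\end{align*}
Here $x$ and $x'$ are taken modulo $L_A$ and $L_B$, and the lines of
constant $x$ or $x'$ are the strong leaves. On the POs,
$\partial_u\iota_A$ and $\partial_s\iota_B$ are the Jacobi data
$(p_u,\eta_up_u)$ of $A$ and $(p_s,\eta_sp_s)$ of $B$. Our central
object is the heteroclinic relation
\begin{equation}
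 {\cal R}=\{(x,u,x',s):\ \iota_A(x,u)=\iota_B(x',s)\}.
\end{equation}
It consists of one curve for each orbit $\gamma$ going from $A$ to $B$.
At each of its points, $W>0$ is the modulus of the Wronskian of
$\partial_u\iota_A$ and $\partial_s\iota_B$. When $A=B$, the PO itself
is one of the curves, with $u=s=0$ and $W=1$.

{\it Theorem 1.} Let $\phi_A=\phi^A_{n,m}$ and
$\phi_B=\phi^B_{n',m'}$ have wavenumbers $k_A$ and $k_B$ within a
bounded distance of $k\to\infty$. Let $t=t_A+t_B$, where
$t_{A,B}=\ln k/(2\lambda_{A,B})+\tau_{A,B}$ with $\tau_{A,B}$ bounded.
Then, uniformly,
\begin{equation}
 F(t)=\sqrt{\frac{2\pi}{kL_AL_B}}\,(-i)^{m'}
 e^{-ik_At_A-ik_Bt_B}\,[G+o(1)],
 \label{main}
\end{equation}
where $G=G^{mm'}_{nn'}(\tau_A,\tau_B)$ is the absolutely convergent
integral
\begin{multline}
 G=e^{-(\lambda_A\tau_A+\lambda_B\tau_B)/2}
 \int_{\cal R}\frac{dx}{\sqrt W}\;e^{i(k_Ax-k_Bx')}\\
 \times h_m(u_*)\,h_{m'}(s_*).
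 \label{G}
\end{multline}
Here $u_*=e^{-\lambda_A\tau_A}u$, $s_*=e^{-\lambda_B\tau_B}s$,
$h_0(u)=\pi^{-1/4}e^{-u^2/2}$, and $h_1(u)=\sqrt2\,u\,h_0(u)$.

To see the areas in this formula, note that $S_\gamma=x-x'$ is constant
along $\gamma$. The action form restricts to $dx$ on $W^u(A)$ and to
$dx'$ on $W^s(B)$. Hence $S_\gamma-S_{\gamma'}$ is the area of a
circuit that joins two connecting orbits along one manifold and returns
along the other. If $k=k_A$, each $\gamma$ contributes
$e^{ikS_\gamma}$ times a function of $k_A-k_B$. When $k_B$ is the
quantized value closest to $k_A$, this difference has period
$2\pi/L_B$ in $k$. The frequencies of $kC$ are therefore of the form
$S_\gamma-S_{\gamma'}+jL_B$ modulo $L_A$, with $j$ an integer. They
include both kinds reported in Ref.~\cite{WVBB}, namely the areas and
the length difference $L_B-L_A$.

For the inverse problem, take $k=2\pi n/L_A$, let $n'$ be the integer
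closest to $kL_B/2\pi$, and consider
\begin{equation}
 \phi_A=\phi^A_{n,0}+\zeta\phi^A_{n+j,m},\quad
 \phi_B=\phi^B_{n',0}+\zeta'\phi^B_{n'+j',m'}.
 \label{two}
\end{equation}
We write $t_{\rm E}=(\lambda_A^{-1}+\lambda_B^{-1})(\ln k)/2$ for the
Ehrenfest time of the pair.

{\it Theorem 2.} Let $\hat M$ be a second such surface, with POs
$\hat A,\hat B$ having the same lengths and Lyapunov exponents as
$A,B$. Suppose that, for the states (\ref{two}),
\[
 k\,[C(t_{\rm E}+\tau)-\hat C(t_{\rm E}+\tau)]\to0
 \qquad(n\to\infty)
\]
for every fixed real $\tau$, integers $j,j'$, $m,m'\in\{0,1\}$, and
$\zeta,\zeta'\in\{\pm1,\pm i\}$. Then there is an isometry
$M\to\hat M$ carrying $A,B$ to $\hat A,\hat B$.

Only squared moduli enter, and the two surfaces are not assumed to be
close, or even homeomorphic. The case $A=B$ has a simple spectral
meaning. The eigenvalues, together with the intensities
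$|\langle\psi_i|\phi\rangle|^2$ of the eigenfunctions on two-term
superpositions $\phi$, give every $F(t)$ by polarization. Thus these
intensities on one PO of known length and exponent, and the
eigenvalues, determine the surface.

We begin the proof of Theorem 1 by localizing in energy. Near a PO the
metric is $[1+O(y^2)]dx^2+dy^2$. Consequently, $H-k^2$ turns a function
of the form (\ref{res}) into $k$ times a function of the same form,
with a profile whose Schwartz seminorms are bounded. Two applications
give $\|(\sqrt H-k)^2\phi\|\lesssim1$. In particular, using the
Schr\"odinger propagator $e^{-itH/2k}$ would change $F$ only by an
overall phase and an error $O(t/k)$.

Choose an even $\chi\in C_c^\infty(-1,1)$ of unit integral, and put
$R=k^{1/3}$ and $\chi_R(z)=R\chi(Rz)$. The Fourier transform of $\chi$
is $1+O(\omega^2)$, so we can replace $U(t)$ by
\begin{equation}
 2\int\chi_R(t'-t)\,e^{ik(t'-t)}\cos(t'\sqrt H)\,dt'
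 \label{smooth}
\end{equation}
at the cost of $O(k^{-2/3})$ in $F$. The other half of the cosine
contributes $O(k^{-\infty})$. By finite propagation speed, the kernel
of (\ref{smooth}) is a sum, over deck transformations $g$, of the
corresponding kernel on the universal cover. A ball of radius $r$
contains $\lesssim e^{br}$ images of a point, so the number of nonzero
terms is at most a fixed power of $k$.

On the cover, let $d$ be the distance between $P$ and $Q$. Let
$J(P,Q)=J(Q,P)$ be the value at distance $d$ of the Jacobi field with
initial data $(0,1)$, and put $\eta=\partial_d\ln J$. Hadamard's
parametrix \cite{Hadamard} for $\sin(t\sqrt H)/\sqrt H$ is
$\sum_{j\le N}w_jE_j$. Here $E_j\propto(t^2-d^2)_+^{j-1/2}$, with
coefficient $1/2\pi$ for $j=0$, and $w_0=(d/J)^{1/2}$. The ratios
$v_j=w_j/w_0$ obey
$(d\,\partial_d+j)v_j\propto w_0^{-1}\Delta w_{j-1}$, and the remainder
solves the wave equation with source $(\Delta w_N)E_N$.

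The customary bounds $e^{\nu d}$ on these coefficients are too weak at
the Ehrenfest time. We claim that, for $d\ge1$, the $v_j$ and all
$Q$-derivatives of $d$, $\ln J$, and $v_j$ are bounded. Indeed,
$a\le\eta\le b\coth b$ and $\partial_d\eta=-\eta^2-K$. If $D$ is the
unit derivative along the circles centered at $P$, then
$[\partial_d,D]=-\eta D$, and so
\[
 (\partial_d+l\eta)D^lf=D^l\partial_df
 -\sum_{i=1}^{l-1}\binom{l}{i+1}(D^i\eta)D^{l-i}f .
\]
For $f=\eta$ this says that $[\partial_d+(l+2)\eta]D^l\eta$ is a
polynomial in lower derivatives of $\eta$ and covariant derivatives of
$K$. The equation is damped, and its data at $d=1$ are bounded by
compactness. Induction bounds every $D^l\eta$, and the same equations
bound the radial derivatives. The connection coefficients of this frame
are $\pm\eta$, so the claim follows for $d$. The same induction applies
to $f=\ln J$, and then successively to $f=v_j$, once $v_j$ itself has
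been bounded by integrating its transport equation.

It follows that $|\Delta w_N|\lesssim w_0$, whose squared norm on the
ball of radius $t$ is $\pi t^2$. By the energy inequality, the first
$N-1$ time derivatives of the remainder have $L^2$ norms in $Q$ that
grow only polynomially with $t$. Integrating by parts in
(\ref{smooth}), and taking $N$ large, we make its contribution smaller
than any prescribed power of $k$. To that accuracy, the expansion of
the $E_j$ at their singularity $t'=d$ gives the kernel
\begin{equation}
 \Big(\frac{k}{2\pi iJ}\Big)^{1/2}e^{ik(d-t)}\,[\chi_R(d-t)+r].
 \label{kernel}
\end{equation}
The correction $r$ is a finite sum of terms
$k^{-2/3}\alpha(P,Q)R\chi^{(l)}(R(d-t))$, with $\alpha$ and its
$Q$-derivatives bounded. Since the exact kernel is symmetric, it also
has an expansion with bounded $P$-derivatives. For each $g$ we may use
whichever is needed.

Let us now control the sum over $g$. Using partitions of unity in $x$,
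we cut both resonances into short pieces, placed on lifts $\tilde A$
and $g\tilde B$. Let $(x_P,Y/\sqrt k)$ and $(x_Q,Y'/\sqrt k)$ be the
coordinates of $P$ and $Q$. The geodesic from $\tilde A(x_P)$ to
$g\tilde B(x_Q)$ makes angles $\theta$ and $\theta'$ with the two axes.
If one of them exceeds $3\pi/4$ in modulus somewhere on a pair of
pieces, it exceeds $\pi/2$ throughout. The derivative of the total
phase in $x_P$, or in $x_Q$, is then of order $k$, while each
derivative of the amplitude costs at most $R$. These terms are
$O(k^{-\infty})$.

For the others, put $\Theta=\sqrt k\max(|\theta|,|\theta'|)$. At fixed
$x_P,x_Q$, the transverse integral is
\begin{equation}
 \lesssim J^{-1/2}(1+\Theta)^{-N}R\;{\bf 1}_{|d-t|\le3/R}
 \label{tail}
\end{equation}
for every $N$, with $d$ and $J$ evaluated on the axes. To see this,
suppose that $|\theta|\ge|\theta'|$. As a function of $Y$, the phase
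$kd$ is a linear term of slope $-\sqrt k\sin\theta+O(|Y'|)$, plus a
function with bounded derivatives of order two and higher. Derivatives
of the amplitude cost $R/\sqrt k\le1$, and the profiles decay rapidly
in $Y$ and $Y'$. Integration by parts gives (\ref{tail}), the explicit
powers of $k$ canceling. Hence the terms with $\Theta>k^\epsilon$ are
negligible for any $\epsilon>0$. For the rest, with $\epsilon$ small,
$d$ is convex in $x_Q$ with slope $\cos\theta'\simeq1$. Integration in
$x_Q$ therefore removes the factor $R$.

We must count the remaining terms. On a stretch where a geodesic stays
near a PO, its distance to the PO decays exponentially away from the
ends of the stretch. Stability of the Riccati equation then shows that
$\ln J$ increases by $\lambda$ times the length of the stretch, up to a
bounded error. Applying this to the initial angles between $0$ and
$\theta$, we see that a geodesic leaving $A$ at angle $\theta$ stays
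near it for a time $\lambda_A^{-1}\ln(1/|\theta|)-O(1)$.

Suppose now that $\Theta\le\Lambda$, where
$2\le\Lambda\le k^\epsilon$. The connecting geodesic follows $A$ for a
time $t_A-\nu\ln\Lambda$, and $B$ for a time $t_B-\nu\ln\Lambda$. Thus
$\tilde A(x_P+t_A)$ and $g\tilde B(x_Q-t_B)$ are within $\nu\ln\Lambda$
of each other, which leaves at most $\Lambda^\nu$ choices of $g$.
Moreover, $J\ge k\Lambda^{-\nu}$, because $\eta>0$ on the middle part.
Summing (\ref{tail}) over dyadic ranges, we find that all terms with
$\Theta>\Lambda$ contribute $\lesssim k^{-1/2}/\Lambda$.

A similar count applies to $\cal R$. A point with $|u|,|s|\le\Lambda$
is carried near $A$, and near $B$, by flowing for times
$\mp\nu\ln\Lambda$. There are therefore at most $\Lambda^\nu$ such
points for each $x$. They satisfy $W\ge\Lambda^{-\nu}$, since the flow
has at most exponential derivative and the stable and unstable
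directions are uniformly transverse. This proves the absolute
convergence of (\ref{G}).

It remains to evaluate the terms with bounded $\Theta$. Let $\gamma$ be
the geodesic asymptotic to $\tilde A$ in the past and to $g\tilde B$ in
the future, with its time synchronized with that of $\tilde A$. Its
tangent at time $x=x_P+t_A$ is a point $(x,u,x',s)$ of $\cal R$. As
$x_P$ covers one period and $g\tilde B$ runs over the lifts of $B$,
each point of $\cal R$ occurs once. (A lift equal to $\tilde A$
reversed has no such $\gamma$, but its terms have an angle $\pi$ and
were discarded.) The sum over the stabilizer of $\tilde B$ lets
$x_Q=x'+t_B+\xi$ run over the whole line. By the previous count,
bounded $\Theta$ involves finitely many $\gamma$ up to deck
transformations, and hence a compact part of $\cal R$ independent of
$k$. We work on such a compact part, and use primes for the Floquet
functions of $B$ at $x_Q$.

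The geodesic $\gamma$ crosses the two transversals at points $P_\gamma$
and $Q_\gamma$, with $Y=p_uu_*+o(1)$ and $Y'=p_s's_*+o(1)$. Introduce
the Busemann functions of $\tilde A(-\infty)$ and $g\tilde B(+\infty)$,
with signs and constants chosen so that
\begin{align*}
 b_A(P)&=x_P+\eta_uY^2/2k+O(|Y|^3k^{-3/2}),\\
 b_B(Q)&=x_Q+\eta_s'Y'^2/2k+O(|Y'|^3k^{-3/2}).
\end{align*}
At $(P_\gamma,Q_\gamma)$, the function $d+b_A(P)-b_B(Q)$ is stationary
and equals $x-x'$. By Riccati stability, its transverse second
derivatives are $1/(p_up_s)+o(1)$ and $1/(p_u'p_s')+o(1)$. Its mixed
derivative is at most $1/J\to0$, and its pure third derivatives are
bounded. Therefore, for bounded $Y,Y'$,
\begin{multline}
 k(d-t)=k\xi-\frac{\eta_uY^2}2+\frac{(Y-p_uu_*)^2}{2p_up_s}\\
 +\frac{\eta_s'Y'^2}2+\frac{(Y'-p_s's_*)^2}{2p_u'p_s'}+o(1).
 \label{phase}
\end{multline}
On the whole support, $d-t=\xi+O(k^{-4/5})$. The factor $\chi_R(d-t)$
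thus integrates to $1+o(1)$ and forces $\xi\to0$.

For the amplitude, let $y_u$ and $y_s$ be the Jacobi fields along
$\gamma$ generated by $\partial_u\iota_A$ and $\partial_s\iota_B$. They
satisfy $y_u(P_\gamma)\simeq p_ue^{-\lambda_At_A}$ and
$y_s(Q_\gamma)\simeq p_s'e^{-\lambda_Bt_B}$. Constancy of their
Wronskian, and continuity of the stable and unstable directions, give
$|y_s(P_\gamma)|\simeq Wp_se^{\lambda_At_A}$ and
$|y_u(Q_\gamma)|\simeq Wp_u'e^{\lambda_Bt_B}$. Hence
\begin{align}
 J&=|y_u(Q_\gamma)y_s(P_\gamma)-y_u(P_\gamma)y_s(Q_\gamma)|/W
 \nonumber\\
 &\simeq kWp_sp_u'\,e^{\lambda_A\tau_A+\lambda_B\tau_B}.
 \label{J}
\end{align}
By dominated convergence, the transverse integrals reduce to Gaussian
ones. Using $\Gamma-\eta_u=i/(p_uq)$ and
$\eta_s-\bar\Gamma=-1/(p_s\bar q)$, they are
\begin{align*}
 \int e^{\frac i2[\frac{(Y-p_uu)^2}{p_up_s}-\eta_uY^2]}f_m\,dY
  &=\sqrt{2\pi ip_s}\;h_m(u),\\
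 \int e^{\frac i2[\frac{(Y-p_ss)^2}{p_up_s}+\eta_sY^2]}\bar f_m\,dY
  &=\sqrt{2\pi p_u}\,(-i)^mh_m(s).
\end{align*}
The Floquet factors cancel against those in (\ref{J}). The longitudinal
phase is
\[
 k\xi+k_Ax_P-k_Bx_Q=k_A(x-t_A)-k_B(x'+t_B)+o(1).
\]
Collecting the factors, and letting first $k$ and then $\Lambda$ and
the compact part of $\cal R$ grow, we obtain Theorem 1.

We turn to Theorem 2, and first remove the squared modulus. Averaging
$\bar\zeta\zeta'C$ over the sixteen values of $(\zeta,\zeta')$ isolates
the amplitude between the second terms of (\ref{two}), times the
conjugate of that between the first terms. The prefactors in
(\ref{main}) are the same on both surfaces. Therefore
\begin{equation}
 G^{mm'}_{n+j,n'+j'}\,\overline{G^{00}_{nn'}}
 -\hat G^{mm'}_{n+j,n'+j'}\,\overline{\hat G^{00}_{nn'}}\to0
 \label{pol}
\end{equation}
for all $\tau_A,\tau_B$.

Formula (\ref{G}) makes sense for any two integers $n,n'$, and its
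values recur at high energy. The two surfaces have countably many
actions $S_\gamma$. By Dirichlet's theorem and a diagonal argument,
there is a sequence $n\to\infty$ along which $e^{ikL_B}\to1$ and
$e^{ikS_\gamma}\to1$ for all of them. Along it, $k_A-k_B\to0$ for the
pair $(n,n')$, and
$k_Ax-k_Bx'=kS_\gamma+(k_A-k_B)x'$ tends to zero modulo $2\pi$ at every
point of $\cal R$ and $\hat{\cal R}$. Dominated convergence in
(\ref{pol}) gives
$G^{mm'}_{jj'}G^{00}_{00}=\hat G^{mm'}_{jj'}\hat G^{00}_{00}$. Now
$G^{00}_{00}$ is the integral of a positive function. Taking all
indices zero yields $G^{00}_{00}=\hat G^{00}_{00}>0$, and then $G=\hat
G$ for all indices and times.

The numbers $G^{mm'}_{jj'}$ are the Fourier coefficients of a finite
measure on the torus of the variables $(x,x')$. It is carried by
countably many lines of slope one. Its density along them is
continuous, by the convergence estimate above, so the densities for the
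two surfaces agree at every point. Up to known factors, they are
\begin{equation}
 \sum_{(u,s):\,(x,u,x',s)\in{\cal R}}
 W^{-1/2}u^ms^{m'}e^{-\alpha u^2-\alpha's^2},
\end{equation}
where $\alpha=e^{-2\lambda_A\tau_A}/2$ and
$\alpha'=e^{-2\lambda_B\tau_B}/2$ are arbitrary positive numbers.
Uniqueness of the Laplace transform determines the sum of
$W^{-1/2}u^ms^{m'}$ over each set of points $(\pm u,\pm s)$. The four
choices of $(m,m')$ then separate the signs. Since all the weights
$W^{-1/2}$ are positive, we conclude that
\begin{equation}
 {\cal R}=\hat{\cal R}.
 \label{RR}
\end{equation}
Coincidences among the actions have played no role, which is why no
genericity is required.

The next step is classical: we show that (\ref{RR}) forces the flows to
be conjugate. The maps $\hat\iota_A\iota_A^{-1}$ and
$\hat\iota_B\iota_B^{-1}$ commute with the flows. By (\ref{RR}), they
restrict to one and the same bijection $\Psi$ between the sets of
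heteroclinic points, which are dense in $SM$ and $S\hat M$. We need to
prove that $\Psi$ is uniformly continuous. The coordinate $u$ does not
measure distance far out on $W^u(A)$, but we can measure distance by
counting intersections.

Let $\Sigma$ be the compact part $|s|\le1$ of $W^s(B)$. By
transversality and compactness, a strong unstable arc of length at most
one meets $\Sigma$ in at most $N_0$ points. Conversely, $W^s(B)$ is
dense, so by compactness every unit arc meets a fixed part
$|s|\le s_0$ of it. Flowing forward until this part lies in $\Sigma$,
we find an $\ell_0$ such that every arc of length $\ell_0$ meets
$\Sigma$. The same holds on $\hat M$.

An arc $I$ in $W^u(A)$ is an interval of $u$ at fixed $x$. Its
intersections with $\Sigma$ are listed by $\cal R$, so its image
$\hat I$ meets $\hat\Sigma$ equally often. If $I$ has length at most
one, $\hat I$ therefore has length at most $(N_0+2)\hat\ell_0$. If $I$
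has length at most $e^{-bT}$, we apply this to $\Phi^TI$ and flow back,
and find that $\hat I$ has length $\lesssim e^{-\hat aT}$. Hence
$\hat\iota_A\iota_A^{-1}$ is uniformly H\"older along strong unstable
leaves. Reversing time, $\hat\iota_B\iota_B^{-1}$ is uniformly H\"older
along strong stable leaves.

By the local product structure, two nearby heteroclinic points are
joined by a short strong unstable arc, a short orbit segment, and a
short strong stable arc. The corners of this path lie on both $W^u(A)$
and $W^s(B)$, so they are heteroclinic too. All three parts have short
images, which proves uniform continuity. The same is true of
$\Psi^{-1}$. Thus $\Psi$ extends to a homeomorphism $SM\to S\hat M$
with $\Psi\Phi^t=\hat\Phi^t\Psi$. Letting $t\to\mp\infty$ on a
heteroclinic orbit shows that it carries $A,B$ to $\hat A,\hat B$.

This homeomorphism provides the missing marking. The center of
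$\pi_1(SM)$ is generated by the fiber, and the quotient by it is
$\pi_1(M)$. So $\Psi$ induces an isomorphism of the surface groups,
which by the Dehn--Nielsen theorem comes from a diffeomorphism. Closed
geodesics in corresponding classes have equal lengths. The theorem of
Otal and Croke \cite{Otal} states that a diffeomorphism with this
property between closed negatively curved surfaces is homotopic to an
isometry. Each class contains a unique closed geodesic, so the isometry
carries $A,B$ to $\hat A,\hat B$. This proves Theorem 2.

Both theorems extend to scar functions when $A\ne B$. Following
Ref.~\cite{WVBB2}, we replace each resonance by
\begin{equation}
 \phi^{\rm sc}_{n,m}=\int_{-T}^{T}\cos\Big(\frac{\pi t'}{2T}\Big)
 e^{ik_nt'}U(t')\,\phi_{n,m}\,dt',
 \label{scar}
\end{equation}
with $T=\beta\ln k/(2\lambda)$ and $0<\beta<1$ fixed. We first note
that the amplitude between resonances obeys, for every $N$,
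\begin{equation}
 |F(t)|\lesssim k^{-1/2}e^{-N(t_{\rm E}-|t|)}+k^{-2/3}
 \label{early}
\end{equation}
when $|t|\le t_{\rm E}+O(1)$. For $|t|\le3$ this follows from Egorov's
theorem, since the states are localized on disjoint invariant subsets
of $SM$. For $t\ge3$, the estimate (\ref{tail}) and the subsequent
count apply. A geodesic cannot be near both POs at once, so terms with
$\Theta\le\Lambda\le k^\epsilon$ exist only if
$t_{\rm E}-t\le\nu\ln\Lambda$, and the dyadic sum gives (\ref{early}).
Negative times follow by exchanging $A$ and $B$.

Now evaluate the amplitude between scar functions at time
$t_A+t_B-T_A-T_B$, putting $t'=T-\sigma$ in (\ref{scar}) for $A$ and
$t'=\sigma'-T$ for $B$. By (\ref{early}), dominated convergence allows
us to replace the cosines by $\pi\sigma/2T_A$ and $\pi\sigma'/2T_B$.
The result is (\ref{main}), multiplied by
$\pi^2e^{ik_AT_A+ik_BT_B}/(4T_AT_B)$, with $G$ replaced by
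\[
 G^{\rm sc}=\int_0^\infty\!\!\int_0^\infty\sigma\sigma'\,
 G(\tau_A-\sigma,\tau_B-\sigma')\,d\sigma\,d\sigma' .
\]
This converges absolutely, also inside the integral over $\cal R$.
Indeed, a shift along the flow makes the two time arguments equal, and
$\max(|u|,|s|)$ is bounded below on $\cal R$. The polarization,
recurrence, and positivity arguments are unchanged, and
$G=\partial_{\tau_A}^2\partial_{\tau_B}^2G^{\rm sc}$. Thus Theorem 2
holds for scar functions, at times $(1-\beta)t_{\rm E}+\tau$ and with
the factor $k$ replaced by $k\ln^4k$.

It is natural to ask whether the second terms in (\ref{two}) can be
dropped. They cannot, as we show by adapting the seven-sheeted examples
of Sunada's method \cite{Sunada,Buser}. Take a negatively curved
surface $M_0$ whose universal cover has no isometries other than deck
transformations, as is generically the case. Map its fundamental group
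onto $GL(3,\mathbb F_2)$, sending the classes of two disjoint simple
closed geodesics $A_0,B_0$ to elements of order seven in different
cyclic subgroups. Such elements generate the group. Its actions on the
seven points and on the seven lines of the Fano plane define covers $M$
and $\hat M$. They are not isometric, because the stabilizers are not
conjugate. However, the two permutation representations are unitarily
equivalent, and an intertwiner gives a unitary map
$L^2(M)\to L^2(\hat M)$ that commutes with $H$.

In each cover, $A_0$ lifts to a single PO of seven times its length.
Seen from $M_0$, the resonance $\phi_{n,m}$ on this PO is a scalar
function, common to both covers, times the vector
$(e^{2\pi inl/7})_{l=0}^6$ on the sheets. This is an eigenvector of the
cyclic permutation of the sheets, and its eigenvalue is simple. The
intertwiner therefore takes each resonance to the corresponding one,
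multiplied by a phase that depends on $n$. The same holds for $B_0$. It
follows that $C(t)=\hat C(t)$ exactly, at all times, for any two single
resonances or scar functions on these POs. The eigenvalues and the
intensities on these states agree as well. The superpositions
(\ref{two}) tell the surfaces apart through the relative phases of
neighboring resonances.

In summary, the areas detected in Ref.~\cite{WVBB} belong to a complete
invariant, the heteroclinic relation of two POs, and this invariant is
encoded in their quantum correlations at the Ehrenfest time. On a
negatively curved surface it determines the flow and the metric, and
with them every long PO in Gutzwiller's formula and the whole spectrum.
Our proof uses smoothness and uniform hyperbolicity, so it does not
cover the stadium. It is also a uniqueness statement for asymptotic
data. Extending it to billiards, and estimating how much of the system
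can be recovered at a finite wavenumber, are the natural next problems.

\end{document}
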